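\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\GEV}[1]{{\rm (GEV;\,$#1$)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Bobkov-Tanaka type spectrum]{A short proof for the Bobkov-Tanaka type spectrum of the double-phase operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gambera and Guarnotta described the pairs of parameters for which a double-phase eigenvalue problem has a positive solution. We give a short proof of their description, under the same hypotheses. It rests on one constrained minimization, one Picone-type computation, a truncation, and an elementary strong maximum principle. It also settles the borderline non-existence question that they left open.
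\end{abstract}

\maketitle

\section{Introduction and main result}

Fix a bounded domain $\Omega\subseteq\R^N$, $N\ge2$, of class $C^{1,\tau}$ for some $\tau\in(0,1]$, and exponents $1<q<p<N$ such that $p<\frac{Nq}{N-q}$. We ask for which $(\alpha,\beta)\in\R^2$ the problem
\begin{equation}\label{prob}\tag{GEV; $\alpha,\beta$}
\left\{
\begin{alignedat}{2}
-\Delta_p^a u-\Delta_q u&=\alpha a(x)|u|^{p-2}u+\beta|u|^{q-2}u&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{on }\partial\Omega,
\end{alignedat}
\right.
\end{equation}
has a positive solution, where $\Delta_p^au:={\rm div}(a|\nabla u|^{p-2}\nabla u)$. As in \cite{GG}, the weight $a\in C^{0,1}(\overline\Omega)$ is of Muckenhoupt class $A_p$ and is positive in $\Omega$. It may vanish on $\partial\Omega$.

Operators of this kind go back to Zhikov \cite{Z}, and their eigenvalues were studied by Colasuonno and Squassina \cite{CS}. The two-parameter problem is due to Bobkov and Tanaka \cite{BT,BT2,BT3}. For $a\equiv1$ they found a curve that separates existence from non-existence, using $C^1$ regularity up to the boundary and the Hopf lemma. Gambera and Guarnotta \cite{GG} extended this picture to \eqref{prob}, where those tools are not available. Our purpose is to simplify their proof.

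Let $(\lambda_p,\phi_p)$ and $(\lambda_q,\phi_q)$ be the first eigenpairs of $-\Delta_p^a$ and $-\Delta_q$ (see Section 2). In \cite{GG} they are written $(\lambda_1^a(p),\phi_p^a)$ and $(\lambda_1(q),\phi_q)$. The answer depends on the condition
\begin{equation}\label{LI}\tag{LI}
\phi_p\text{ and }\phi_q\text{ are linearly independent},
\end{equation}
whose validity is studied in \cite{BT2,BGG}; we treat both alternatives. Put
\[
\tilde s_+:=\frac{\int_\Omega a|\nabla\phi_q|^p\dx}{\int_\Omega a\phi_q^p\dx},\quad
\tilde s_-:=\frac{\int_\Omega|\nabla\phi_p|^q\dx}{\int_\Omega\phi_p^q\dx}\in(0,+\infty],\quad
s^*:=\lambda_p-\lambda_q,\quad s^*_+:=\tilde s_+-\lambda_q .
\]
Then $\tilde s_+\ge\lambda_p$, with strict inequality exactly when \eqref{LI} holds. The threshold curve $\mathcal C=\{(\lambda^*(s)+s,\lambda^*(s)):s\in\R\}$ is defined by
\[
\lambda^*(s):=\sup\{\lambda\in\R:\ \text{\GEV{\lambda+s,\lambda} has a positive solution}\}.
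\]

The main result consists of the following statements, in which $s:=\alpha-\beta$. References to \cite{GG} follow its arXiv numbering. Whether or not \eqref{LI} holds:
\begin{itemize}
\item if $\alpha\le\lambda_p$ and $\beta\le\lambda_q$, there is no non-trivial solution, except at $(\lambda_p,\lambda_q)$ when \eqref{LI} fails; there $\phi_q$ is a solution (Theorem \ref{notex}; \cite[Theorem 3.1]{GG});
\item if $\alpha<\lambda_p$ and $\beta>\lambda_q$, a positive solution minimizes the energy globally (Theorem \ref{ground}; \cite[Theorem 3.2]{GG});
\item if $\alpha>\lambda_p$ and $\beta<\lambda_q$, there is a positive ground state with positive energy (Theorem \ref{ground}; \cite[Theorem 3.3]{GG});
\item if $\alpha\ge\tilde s_+$, $\beta\ge\lambda_q$ and $(\alpha,\beta)\ne(\lambda_p,\lambda_q)$, there is no positive solution; when \eqref{LI} fails, this covers the quadrant $(\lambda_p,+\infty)\times(\lambda_q,+\infty)$ (Theorem \ref{notex2});
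\item $\lambda^*$ is finite, continuous, non-increasing, at least $\lambda_q$, and equal to $\lambda_q$ on $[s^*_+,+\infty)$; the function $\lambda^*(s)+s$ is non-decreasing and at least $\lambda_p$; both lower bounds are strict at $s^*$ if and only if \eqref{LI} holds (Proposition \ref{curve}; \cite[Proposition 3.6]{GG});
\item a positive solution exists if $\lambda_q<\beta<\lambda^*(s)$, and also if $\lambda_q<\beta=\lambda^*(s)$ and $\alpha>\lambda_p$; by definition, none exists if $\beta>\lambda^*(s)$ (Theorem \ref{below}; \cite[Theorems 3.7 and 3.9]{GG}).
\end{itemize}
Under \eqref{LI}, in addition:
\begin{itemize}
\item if $\lambda_p<\alpha<\tilde s_+$ and $\beta=\lambda_q$, there is a positive ground state with positive energy (Theorem \ref{ground}; \cite[Theorem 3.4]{GG});
\item given $\alpha\in[\lambda_p,\tilde s_+)$ and $\beta\in(\lambda_q,\tilde s_-)$, for all small $\eps>0$ there are positive ground states with negative energy at $(\alpha,\lambda_q+\eps)$, $(\lambda_p+\eps,\beta)$ and $(\lambda_p+\eps,\lambda_q+\eps)$ (Theorem \ref{ground}; \cite[Proposition 3.5]{GG}).
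\end{itemize}
For $\beta=\lambda_q$ and $\inf_\Omega a=0$, the fourth statement answers the question in \cite[Remark 3.10]{GG}. To our knowledge, this case is new.

The proof is shorter for three reasons. First, the four variational existence arguments of \cite{GG} become a single one, with no minimization on the Nehari manifold. Second, a damped test function lets us compare a solution directly with $\phi_q$. One inequality then gives non-existence, the finiteness of $\lambda^*$, its flat part, and the non-triviality of solutions on $\mathcal C$. In particular, the exhaustion of $\Omega$ by subdomains and the $C^1$ convergence of their eigenfunctions are not needed. Third, a direct level-set estimate replaces the weak Harnack inequality and the Harnack chain, and also prevents blow-up along $\mathcal C$. We quote only basic facts on the function space and on the two first eigenpairs.

Several ideas are borrowed. Theorem \ref{ground} is a form of Pohozaev's fibering method \cite{Po}. For $a\equiv1$, the set $\mathcal P$ on which it works is the region below the curve $\beta_*(\alpha)$ of \cite{BT2}; see \cite{FRS} for an abstract treatment on cones. The pointwise inequalities in Lemma \ref{picone} are those of Allegretto and Huang \cite{AH} and Il'yasov \cite{I}, combined for this purpose in \cite{BT} (see also \cite{BT4}). What we add there is the damping. Lemma \ref{trunc} is the truncation argument of \cite{BT,GG}, and both papers also reach $\mathcal C$ by approximation from below. Proposition \ref{smp} uses De Giorgi's method, in the differential form of \cite[Chapter 2]{LU}.

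\section{Preliminaries}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $t_+:=\max\{t,0\}$. The letters $c,C$ denote positive constants that may change from line to line. As in \cite{GG}, a function is \emph{positive} if its essential infimum on each compact subset of $\Omega$ is positive. Let $\mathcal D$ be the set of non-negative Lipschitz functions with compact support in $\Omega$.

Solutions are weak solutions in the Musielak-Orlicz-Sobolev space $X:=W^{1,\theta}_0(\Omega)$, the closure of $C_c^\infty(\Omega)$ for the function $\theta(x,t):=a(x)t^p+t^q$. We recall from \cite{CS,CGHW} that $X$ is reflexive, that
\[
\Phi(u):=\int_\Omega\Big(\frac ap|\nabla u|^p+\frac1q|\nabla u|^q\Big)\dx
\]
is convex and of class $C^1$ on $X$, and that $p\Phi(u)\ge\|u\|_X^q-1$. Moreover,
\[
W^{1,p}_0(\Omega)\hookrightarrow X\hookrightarrow W^{1,q}_0(\Omega)\hookrightarrow L^p(\Omega),
\]
and the last embedding is compact since $p<\frac{Nq}{N-q}$.

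If $u,v\in X$ and $\Psi$ is Lipschitz with $\Psi(0,0)=0$, then $\Psi(u,v)\in X$. Indeed, for approximations $u_n,v_n\in C_c^\infty(\Omega)$, the functions $\Psi(u_n,v_n)$ are bounded in $X$ and tend to $\Psi(u,v)$ in $L^p(\Omega)$. This justifies all the test functions below.

The first eigenvalues are
\[
\lambda_p:=\inf_{v\in C_c^\infty(\Omega)\setminus\{0\}}\frac{\int_\Omega a|\nabla v|^p\dx}{\int_\Omega a|v|^p\dx},\qquad
\lambda_q:=\inf_{v\in C_c^\infty(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla v|^q\dx}{\int_\Omega|v|^q\dx}.
\]
Both are positive. In the corresponding completions of $C_c^\infty(\Omega)$, which contain $X$, they are attained exactly at the non-zero multiples of positive bounded functions $\phi_p$ and $\phi_q$. These solve $-\Delta_p^a\phi_p=\lambda_pa\phi_p^{p-1}$ and $-\Delta_q\phi_q=\lambda_q\phi_q^{q-1}$; see \cite{PPR,Le}. Also, $\phi_q\in C^1(\overline\Omega)$ by \cite{L}, so $\phi_q\in X$.

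We now prove a strong maximum principle. It holds for parameters of any sign and is uniform along sequences.

\begin{prop}\label{smp}
Let $u_n\ge0$ solve \GEV{\alpha_n,\beta_n}, with $\{(\alpha_n,\beta_n)\}$ bounded. Suppose that $t_n>0$ and $u_n/t_n\to v\neq0$ in $L^1(\Omega)$. Then for every compact $K\subseteq\Omega$ there is $c>0$ such that $u_n\ge ct_n$ a.e.\ in $K$ for all large $n$. In particular, every non-trivial non-negative solution of \eqref{prob} is positive.
\end{prop}

\begin{proof}
Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. For $k>0$ and $\ell\ge0$, set
\[
w:=(\zeta-u_n/k)_+,\qquad A_\ell:=\{w>\ell\}.
\]
The constants below do not depend on $n,k,\ell$. On $A_\ell$ we have $u_n<k$ and $k\nabla w=k\nabla\zeta-\nabla u_n$. Testing with $k(w-\ell)_+\in[0,k]$ and using Young's inequality gives
\[
\int_{A_\ell}\big(a|\nabla u_n|^p+|\nabla u_n|^q\big)\dx\le C(k^p+k^q)|A_\ell|.
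\]
If $k\le1$, keep the second term on the left. If $k>1$, keep the first one, and use H\"older's inequality and $a\ge c$ on the support of $\zeta$. In both cases $\int_{A_\ell}|\nabla u_n/k|^q\dx\le C|A_\ell|$, whence
\begin{equation}\label{level}
\int_{A_\ell}|\nabla w|^q\dx\le C|A_\ell|.
\end{equation}
Let $y(\ell):=\|(w-\ell)_+\|_1$, so that $y'(\ell)=-|A_\ell|$ a.e. The inequalities of H\"older and Sobolev, together with \eqref{level}, yield
\[
y(\ell)\le C|A_\ell|^{\frac1N}\int_{A_\ell}|\nabla w|\dx\le C|A_\ell|^{1+\frac1N}.
\]
Thus $(y^{1/(N+1)})'\le-c$ a.e.\ on $(0,\|w\|_\infty)$. Integrating, we get
\begin{equation}\label{sup}
\|w\|_\infty\le C\|w\|_1^{1/(N+1)}.
\end{equation}

Now choose $k=\eps t_n$, and let first $n\to\infty$ and then $\eps\to0$. The functions $w$ tend in $L^1(\Omega)$ to $\zeta\chi$, where $\chi$ is the characteristic function of $\{v=0\}$. They are bounded in $W^{1,q}_0(\Omega)$ by \eqref{level} with $\ell=0$, so $\zeta\chi\in W^{1,q}_0(\Omega)$. Since $K$ is arbitrary, $\chi\in W^{1,q}_{\rm loc}(\Omega)$. A Sobolev function with only two values has zero gradient, so $\chi$ is constant, and $\chi=0$ because $v\ne0$. Hence, by \eqref{sup}, we can fix $\eps$ such that $w\le\frac12$ for all large $n$. This gives $u_n\ge\frac\eps2t_n$ a.e.\ in $K$. For the last assertion, take a constant sequence and $t_n=1$.
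\end{proof}

Solutions of \eqref{prob} are the critical points of the energy $E_{\alpha,\beta}:=\frac1pH_\alpha+\frac1qG_\beta$, where
\[
H_\alpha(u):=\int_\Omega a\big(|\nabla u|^p-\alpha|u|^p\big)\dx,\qquad
G_\beta(u):=\int_\Omega\big(|\nabla u|^q-\beta|u|^q\big)\dx.
\]
Both functionals are of class $C^1$, sequentially weakly lower semi-continuous, and unchanged when $u$ is replaced by $|u|$. By the definition of the eigenvalues, $H_\alpha$ takes a negative value on $\mathcal D$ if $\alpha>\lambda_p$, and so does $G_\beta$ if $\beta>\lambda_q$. Non-trivial solutions lie in the Nehari set
\[
\mathcal N:=\{u\in X\setminus\{0\}:H_\alpha(u)+G_\beta(u)=0\},
\]
on which $E_{\alpha,\beta}=(\frac1q-\frac1p)G_\beta$. A \emph{ground state} is a solution that minimizes $E_{\alpha,\beta}$ on $\mathcal N$. Finally, define
\[
\mathcal P:=\{(\alpha,\beta)\in\R^2:\ \text{no $v\in X\setminus\{0\}$ has both $H_\alpha(v)\le0$ and $G_\beta(v)\le0$}\}.
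\]

\begin{prop}\label{setP}
The set $\mathcal P$ is open. It contains the half-planes $\{\alpha<\lambda_p\}$ and $\{\beta<\lambda_q\}$, and the half-lines $(-\infty,\tilde s_+)\times\{\lambda_q\}$ and $\{\lambda_p\}\times(-\infty,\tilde s_-)$. If $(\alpha,\beta)\in\mathcal P$, then $\{H_\alpha\le M\}\cap\{G_\beta\le M\}$ is bounded in $X$ for every $M\in\R$.
\end{prop}

\begin{proof}
Upper bounds for $\|u\|_p$, $H_\alpha(u)$ and $G_\beta(u)$ give a bound for $u$ in $X$. Hence, by the compact embedding,
\[
\kappa(\alpha,\beta):=\inf\big\{\max\{H_\alpha(v),G_\beta(v)\}:v\in X,\ \|v\|_p=1\big\}
\]
is attained, and $\mathcal P=\{\kappa>0\}$. The function $\kappa$ is Lipschitz, since $\int_\Omega a|v|^p\dx$ and $\|v\|_q$ are bounded for $\|v\|_p=1$. So $\mathcal P$ is open. By homogeneity, each $u\in X$ satisfies $H_\alpha(u)\ge\kappa\|u\|_p^p$ or $G_\beta(u)\ge\kappa\|u\|_p^q$, which proves the last assertion.

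The two half-planes lie in $\mathcal P$ by the definition of the eigenvalues. If $v\ne0$ and $G_{\lambda_q}(v)\le0$, then $v$ is a multiple of $\phi_q$, so $H_\alpha(v)>0$ for $\alpha<\tilde s_+$. If $v\neq0$ and $H_{\lambda_p}(v)\le0$, then $v$ is a multiple of $\phi_p$, so $G_\beta(v)>0$ for $\beta<\tilde s_-$. (No such $v\in X$ exists when $\tilde s_-=+\infty$.)
\end{proof}

\section{Existence and non-existence results}

\begin{thm}\label{notex}
Let $\alpha\le\lambda_p$ and $\beta\le\lambda_q$. Then \eqref{prob} has a non-trivial solution if and only if $(\alpha,\beta)=(\lambda_p,\lambda_q)$ and \eqref{LI} fails. In that case $\phi_q$ is a positive solution.
\end{thm}

\begin{proof}
Here $H_\alpha,G_\beta\ge0$, so both vanish at any $u\in\mathcal N$. This forces $(\alpha,\beta)=(\lambda_p,\lambda_q)$ and makes $u$ a multiple of both $\phi_p$ and $\phi_q$. Conversely, if \eqref{LI} fails, then $\phi_q$ solves both eigenvalue equations, and we add them.
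\end{proof}

\begin{thm}\label{ground}
Let $(\alpha,\beta)\in\mathcal P$.
\begin{itemize}
\item[\rm(i)] If $\beta>\lambda_q$, then \eqref{prob} has a positive ground state with negative energy. It minimizes $E_{\alpha,\beta}$ on $X$ when $\alpha\le\lambda_p$.
\item[\rm(ii)] If $\beta\le\lambda_q$ and $\alpha>\lambda_p$, then \eqref{prob} has a positive ground state with positive energy.
\end{itemize}
\end{thm}

By Proposition \ref{setP}, this contains the second, third and seventh statements listed in Section 1. It also contains the eighth, because under \eqref{LI} the three points named there belong to the open set $\mathcal P$ for $\eps=0$.

\begin{proof}
Let $(A,k,B,l):=(H_\alpha,p,G_\beta,q)$ in case (i), and $(A,k,B,l):=(G_\beta,q,H_\alpha,p)$ in case (ii). Then $E:=E_{\alpha,\beta}=\frac1kA+\frac1lB$. The open cone $\mathcal K:=\{B<0\}$ is non-empty, and $A>0$ on it since $(\alpha,\beta)\in\mathcal P$.

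By Proposition \ref{setP}, minimizing sequences for $m:=\inf\{A(w):B(w)\le-1\}$ are bounded. Thus $m$ is attained at some $v\ge0$, and $m>0$. By homogeneity,
\begin{equation}\label{hom}
A\ge m(-B)^{k/l}\quad\text{in }\mathcal K.
\end{equation}
Equality holds at $v$, since $A(v)=m$ and $-B(v)\ge1$, and hence on the ray through $v$. As $k\ne l$, this ray contains a point $u$ with $m(-B(u))^{k/l-1}=1$. The function $A-m(-B)^{k/l}$ has a minimum at $u$, so
\[
0=A'(u)+\frac klB'(u)=kE'(u).
\]
Therefore $u$ is a solution, and it is positive by Proposition \ref{smp}.

For $w\in\mathcal N\cap\mathcal K$ we have $A(w)=-B(w)>0$. Hence, using \eqref{hom},
\[
E(w)=\frac{l-k}{kl}A(w),\qquad A(w)^{\frac{l-k}{l}}\ge m=A(u)^{\frac{l-k}{l}}.
\]
Whatever the sign of $l-k$, this gives $E(w)\ge E(u)$. Moreover, $E(u)$ has the sign of $l-k$. In case (i), $E=(\frac1q-\frac1p)G_\beta\ge0>E(u)$ on $\mathcal N\setminus\mathcal K$. In case (ii), $H_\alpha=-G_\beta\le0$ on $\mathcal N$, and equality is excluded because $(\alpha,\beta)\in\mathcal P$; so $\mathcal N\subseteq\mathcal K$. In both cases $u$ is a ground state.

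Finally, let $\alpha\le\lambda_p$ in (i), so that $H_\alpha\ge0$. If $E(w)<0$, then $G_\beta(w)<0$, and hence $H_\alpha(w)>0$. Thus $E$ attains its minimum over $\{tw:t>0\}$ at a point of $\mathcal N$, and $E(w)\ge E(u)$.
\end{proof}

The next lemma provides the estimates needed in the rest of the paper. We adopt the convention $0\cdot\infty=0$.

\begin{lemma}\label{picone}
Let $u$ be a positive solution of \eqref{prob} with $\beta\ge\lambda_q$. Then, with $C=C(p,q)$,
\begin{align}
-H_\alpha(\psi)&\le C\int_\Omega\Big(\frac\psi u\Big)^{p-q}|\nabla\psi|^q\dx\quad\text{for all }\psi\in\mathcal D,\label{upper}\\
(\beta-\lambda_q)\int_\Omega\frac{\phi_q^p}{u^{p-q}}\dx&\le H_\alpha(\phi_q).\label{lower}
\end{align}
If equality holds in \eqref{lower}, then $u$ is a multiple of $\phi_q$.
\end{lemma}

\begin{proof}
For $P,Y\in\R^N$, $r\in\{p,q\}$ and $\gamma\in[q-1,p-1]$, set
\[
Q_r(\gamma):=|Y|^{r-2}Y\cdot[P+\gamma(P-Y)].
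\]
We have
\begin{align}
Q_r(r-1)&\le|P|^r,\quad\text{with equality only if }Y=P,\label{Q1}\\
Q_r(\gamma)&\le p|Y|^{r-1}|P|-(q-1)|Y|^r\le C|P|^r,\label{Q2}\\
Q_q(\gamma)&\le|P|^{q-2}P\cdot[P+(\gamma-q+1)(P-Y)].\label{Q3}
\end{align}
Indeed, \eqref{Q1} is the strict convexity of $|\cdot|^r$, and \eqref{Q2} is Young's inequality. To get \eqref{Q3}, add $\gamma-q+1$ times the inequality $|Y|^{q-2}Y\cdot(P-Y)\le|P|^{q-2}P\cdot(P-Y)$ to \eqref{Q1} with $r=q$.

Given $\psi\in\mathcal D\cup\{\phi_q\}$ and $\delta\ge0$, we apply these inequalities with
\[
z:=\frac{\psi}{u+\delta},\qquad P:=\nabla\psi,\qquad Y:=z\nabla u,
\]
so that $\psi\nabla z=z(P-Y)$. If $\xi=\psi f(z)$ and $\gamma:=zf'(z)/f(z)$, then on $\{\psi>0\}$
\begin{equation}\label{chain}
\nabla\xi=f(z)[P+\gamma(P-Y)],\qquad|\nabla u|^{r-2}\nabla u\cdot\nabla\xi=z^{1-r}f(z)Q_r(\gamma).
\end{equation}

First let $\psi\in\mathcal D$, $\delta=0$ and $f(z)=z^{p-1}$. Then $\xi\in X$, since $u\ge c$ on the support of $\psi$. Testing with $\xi$ and dropping the non-negative term containing $\beta$, we find
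\[
\alpha\int_\Omega a\psi^p\dx\le\int_{\{\psi>0\}}\big(aQ_p(p-1)+z^{p-q}Q_q(p-1)\big)\dx.
\]
Now \eqref{upper} follows from \eqref{Q1} and \eqref{Q2}.

Next let $\psi=\phi_q$ and $\delta,\eps>0$. We use the damping factor $\sigma:=(1+\eps z)^{-1}\in(0,1]$ and put
\[
h:=(\sigma z)^{p-q}=\Big(\frac{\phi_q}{u+\delta+\eps\phi_q}\Big)^{p-q}\le\eps^{q-p},\qquad\eta:=\phi_qh,\qquad\xi:=\phi_qz^{q-1}h.
\]
Both $\eta$ and $\xi$ are Lipschitz functions of $(\phi_q,u)\in[0,\|\phi_q\|_\infty]\times[0,+\infty)$ that vanish for $\phi_q=0$. Hence they belong to $X$. For $\xi$, formula \eqref{chain} holds with $\gamma=q-1+(p-q)\sigma$, while $\nabla\eta=h[P+(p-q)\sigma(P-Y)]$. So \eqref{Q3} and the equation for $\phi_q$ give
\[
\int_\Omega|\nabla u|^{q-2}\nabla u\cdot\nabla\xi\dx=\int_\Omega hQ_q(\gamma)\dx\le\int_\Omega|\nabla\phi_q|^{q-2}\nabla\phi_q\cdot\nabla\eta\dx=\lambda_q\int_\Omega\phi_q^qh\dx.
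\]
Test \eqref{prob} with $\xi$ and write $\omega:=u/(u+\delta)$. By \eqref{chain} with $r=p$, we obtain
\[
\alpha\int_\Omega a\phi_q^p\,\omega^{p-1}\sigma^{p-q}\dx+\int_\Omega(\beta\omega^{q-1}-\lambda_q)\phi_q^qh\dx\le\int_\Omega a\sigma^{p-q}Q_p(\gamma)\dx.
\]
By \eqref{Q2}, the last integrand is at most $C|\nabla\phi_q|^p$, uniformly in $\delta$ and $\eps$. So Fatou's lemma applies to upper limits of the right-hand side. Let $\delta\to0$, using dominated convergence on the left. The second integrand becomes $(\beta-\lambda_q)\phi_q^qh\ge0$. Then let $\eps\to0$, using monotone convergence in both integrals on the left. Now $Y=\phi_q\nabla u/u$, and by \eqref{Q1}
\[
\alpha\int_\Omega a\phi_q^p\dx+(\beta-\lambda_q)\int_\Omega\frac{\phi_q^p}{u^{p-q}}\dx\le\int_\Omega aQ_p(p-1)\dx\le\int_\Omega a|\nabla\phi_q|^p\dx.
\]
This is \eqref{lower}. Equality forces $Y=P$ a.e., that is, $\nabla(\phi_q/u)=0$.
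\end{proof}

\begin{thm}\label{notex2}
If $\alpha\ge\tilde s_+$, $\beta\ge\lambda_q$ and $(\alpha,\beta)\ne(\lambda_p,\lambda_q)$, then \eqref{prob} has no positive solution.
\end{thm}

\begin{proof}
Suppose that $u$ is one. Since $H_\alpha(\phi_q)\le0$, both sides of \eqref{lower} vanish. Hence $\beta=\lambda_q$ and $u$ is a multiple of $\phi_q$. As $G_{\lambda_q}'(\phi_q)=0$, the equation gives $H_\alpha'(\phi_q)=0$, so $t\phi_q$ is a solution for every $t>0$. Apply \eqref{upper} to $t\phi_q$ and let $t\to+\infty$. We get $H_\alpha\ge0$ on $\mathcal D$, whence $\alpha\le\lambda_p\le\tilde s_+\le\alpha$. Thus $(\alpha,\beta)=(\lambda_p,\lambda_q)$, a contradiction.
\end{proof}

\begin{lemma}\label{trunc}
Suppose that \GEV{\alpha',\beta'} has a positive solution $w$. If $\alpha\le\alpha'$ and $\lambda_q<\beta\le\beta'$, then \eqref{prob} has a positive solution with negative energy.
\end{lemma}

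\begin{proof}
With $T:=\min\{t_+,w(x)\}$, define
\[
g(x,t):=\alpha a(x)T^{p-1}+\beta T^{q-1},\qquad J(u):=\Phi(u)-\int_\Omega\int_0^{u(x)}g(x,t)\,{\rm d}t\dx.
\]
Since $|g|\le C(1+w^{p-1})\in L^{p/(p-1)}(\Omega)$, the functional $J$ is coercive, of class $C^1$, and sequentially weakly lower semi-continuous. A minimizer $u$ satisfies $\Phi'(u)=g(\cdot,u)$. Testing with $(-u)_+$ gives $u\ge0$. Also,
\[
\langle\Phi'(u)-\Phi'(w),(u-w)_+\rangle=\int_\Omega\big((\alpha-\alpha')aw^{p-1}+(\beta-\beta')w^{q-1}\big)(u-w)_+\dx\le0,
\]
so $u\le w$ by strict monotonicity. Hence $u$ solves \eqref{prob}. Choose $\psi\in\mathcal D$ with $G_\beta(\psi)<0$. For small $t>0$ we have $t\psi\le w$ and, since $q<p$,
\[
E_{\alpha,\beta}(u)=J(u)\le J(t\psi)=E_{\alpha,\beta}(t\psi)<0.
\]
Thus $u\ne0$, and $u$ is positive by Proposition \ref{smp}.
\end{proof}

\begin{prop}\label{curve}
The function $\lambda^*$ has the following properties.
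\begin{itemize}
\item[\rm(i)] $\max\{\lambda_q,\lambda_p-s\}\le\lambda^*(s)\le\max\{\lambda_q,\tilde s_+-s\}$ for all $s\in\R$. In particular, $\lambda^*$ is finite and equals $\lambda_q$ on $[s^*_+,+\infty)$.
\item[\rm(ii)] The inequality $\lambda^*(s^*)>\lambda_q$, or equivalently $\lambda^*(s^*)+s^*>\lambda_p$, holds if and only if \eqref{LI} does.
\item[\rm(iii)] $0\le\lambda^*(s)-\lambda^*(s')\le s'-s$ whenever $s<s'$. So $\lambda^*$ is continuous and non-increasing, and $\lambda^*(s)+s$ is non-decreasing.
\end{itemize}
\end{prop}

\begin{proof}
We prove (i) and (ii) together. The upper bound follows from Theorem \ref{notex2}. If $s\ne s^*$, Theorem \ref{ground} gives a positive solution of \GEV{\lambda+s,\lambda} for every $\lambda$ strictly between $\lambda_q$ and $\lambda_p-s$, which proves the lower bound. Let $s=s^*$. Under \eqref{LI}, we have $(\lambda_p+\eps,\lambda_q+\eps)\in\mathcal P$ for small $\eps>0$, so $\lambda^*(s^*)>\lambda_q$ by Theorem \ref{ground}. If \eqref{LI} fails, then $\tilde s_+=\lambda_p$, and Theorem \ref{notex} and the upper bound give $\lambda^*(s^*)=\lambda_q$.

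(iii) Suppose that \GEV{\alpha',\beta'} has a positive solution, and let $\alpha\le\alpha'$, $\beta\le\beta'$. Then $\beta\le\lambda^*(\alpha-\beta)$, by Lemma \ref{trunc} if $\beta>\lambda_q$ and by (i) otherwise. Hence a positive solution at $(\lambda+s',\lambda)$ implies $\lambda\le\lambda^*(s)$, on lowering the first parameter by $s'-s$. Likewise, a positive solution at $(\lambda+s,\lambda)$ implies $\lambda-(s'-s)\le\lambda^*(s')$, on lowering the second one. Take the supremum over $\lambda$ in both inequalities.
\end{proof}

\begin{thm}\label{below}
Let $s:=\alpha-\beta$ and $\beta>\lambda_q$. Problem \eqref{prob} has a positive solution if $\beta<\lambda^*(s)$, and also if $\beta=\lambda^*(s)$ and $\alpha>\lambda_p$.
\end{thm}

\begin{proof}
If $\beta<\lambda^*(s)$, Lemma \ref{trunc} and the definition of $\lambda^*$ give a positive solution with negative energy.

Let $\beta=\lambda^*(s)$ and $\alpha>\lambda_p$. For large $n$, the first case provides positive solutions $u_n$ with negative energy at $(\alpha_n,\beta_n):=(\alpha-\frac1n,\beta-\frac1n)$. Since the energy equals $(\frac1q-\frac1p)G_{\beta_n}(u_n)$, we have
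\[
\|\nabla u_n\|_q^q\le\beta\|u_n\|_q^q\le Ct_n^q,\qquad\text{where }t_n:=\|u_n\|_p.
\]
So, along a subsequence, $u_n/t_n$ converges in $L^p(\Omega)$ to a function of norm one. Fix $\psi\in\mathcal D$ with $H_\alpha(\psi)<0$. By Proposition \ref{smp}, $u_n\ge ct_n$ on the support of $\psi$ for large $n$, and \eqref{upper} gives
\[
-H_{\alpha_n}(\psi)\le Ct_n^{q-p}.
\]
The left-hand side has a positive limit, so $\{t_n\}$ is bounded. Since $H_{\alpha_n}(u_n)+G_{\beta_n}(u_n)=0$, the sequence $\{u_n\}$ is bounded in $X$. Along a further subsequence, $u_n\to u\ge0$ weakly in $X$, strongly in $L^p(\Omega)$, and a.e.

The functions $g_n:=\alpha_nau_n^{p-1}+\beta_nu_n^{q-1}$ tend to $g:=\alpha au^{p-1}+\beta u^{q-1}$ in $L^{p/(p-1)}(\Omega)$. As $\Phi'(u_n)=g_n$, convexity gives
\[
\Phi(w)\ge\Phi(u_n)+\int_\Omega g_n(w-u_n)\dx\quad\text{for all }w\in X.
\]
By weak lower semi-continuity, the same inequality holds with $u,g$ in place of $u_n,g_n$. Hence $\Phi'(u)=g$, that is, $u$ solves \eqref{prob}. Finally, \eqref{lower} for $u_n$ and Fatou's lemma show that $\int_\Omega\phi_q^pu^{q-p}\dx<+\infty$. Thus $u\ne0$, and $u$ is positive by Proposition \ref{smp}.
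\end{proof}

\begin{rmk}
Theorems \ref{notex}, \ref{ground} and \ref{notex2} settle the whole line $\beta=\lambda_q$, even when $\inf_\Omega a=0$. Under \eqref{LI}, a positive solution exists there exactly when $\lambda_p<\alpha<\tilde s_+$. If \eqref{LI} fails, one exists exactly when $\alpha=\lambda_p$. For $a\equiv1$ this was known; see \cite{BT,BT3}.
\end{rmk}

\begin{rmk}
The Lipschitz and Muckenhoupt conditions on $a$ enter only through the facts on $(\lambda_p,\phi_p)$ quoted in Section 2. Elsewhere we use only that $a$ is bounded and locally bounded away from zero.
\end{rmk}

\begin{rmk}
The introduction of \cite{GG} also comments, referring to \cite{BT4}, on the contact between $\mathcal C$ and the line $\alpha=\lambda_p$. That comment is not among the results proved in \cite{GG}, and we do not address it.
\end{rmk}

\end{document}
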